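# A Short Proof of the Non-asymptotic Upper Bound for Single-Deletion Correcting Codes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kulkarni and Kiyavash proved that a $q$-ary single-deletion correcting code of length $n$ has at most $\frac{q^n-q}{(q-1)(n-1)}$ codewords. A proof of this bound that involves no calculation is presented, for all $q\ge2$ and $n\ge2$. Each of the $q^n-q$ non-constant strings of length $n$ is given one unit of mass, and each codeword is shown to collect at least $(q-1)(n-1)$ units. The proof needs no linear programming, no enumeration of strings by their number of runs, and no binomial coefficients.

## I. Introduction

A *single-deletion channel* removes one symbol from its input string and does not tell the receiver where. A *code* for this channel is a set of inputs that can always be told apart from the output. The size of the largest code is unknown in general. The usual sphere-packing argument works poorly here, because an input of length $n$ can have anywhere from $1$ to $n$ possible outputs.

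The main theorem of Kulkarni and Kiyavash [1, Theorem 3.1] nevertheless gives a closed-form bound for every length $n\ge2$ and alphabet size $q\ge2$. With the denominator cleared, it says that every code $C$ satisfies

$$(q-1)(n-1)\,|C|\le q^n-q. \tag{1}$$

In [1], this formula arises as the value of a binomial sum. Our starting point is that both sides of (1) count something. The left side counts triples made of a codeword, an index in $\{1,\dots,n-1\}$ and a nonzero symbol. The right side counts the non-constant strings of length $n$. We compare these two sets directly, so there is no sum to evaluate.

### A. Related work

Levenshtein [2] showed that the largest binary code has size asymptotic to $2^n/n$. Tenengolts [3] obtained the asymptotic upper bound $q^n/((q-1)n)$ for general alphabets. Sloane [4] surveys the binary problem.

The closest work to ours is [1] itself. There a code is viewed as a matching in a hypergraph, and an output with $r$ runs is given weight $1/r$. Linear programming duality bounds $|C|$ by the total weight, which is then computed by counting the outputs with each number of runs. Fazeli, Vardy and Yaakobi [5] and Cullina and Kiyavash [6] distilled the weighting step into short general lemmas, called the monotonicity bound and the local degree bound. These lemmas leave the total weight to be computed. The extensions of (1) to bursts of deletions [7], [8] use the same kind of enumeration and binomial sum. Sharper bounds for the binary alphabet, with longer proofs, appear in [5], [6] and the recent work of Chee, Vu and Vu [9].

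Our argument borrows the following ideas.

- The number of outputs of a string was determined in [2].
- The pairing of the ratio $1/r$ with the monotonicity of $r$ under deletion is due to [1].
- Describing a string by its consecutive differences is common in this subject; see, e.g., [10], [11].
- Sharing a unit of mass equally is a standard double counting device. Our marked strings are a version of the familiar "committee with a chair" bijection.

The contribution is to combine these into a direct comparison of the two sides of (1). We are not aware of an earlier proof of this form.

### B. Organization

Section II fixes notation and proves the one lemma needed. Section III proves (1). Section IV, which is independent of that proof, treats the companion bound of [1] for several deletions. Section V compares our proof with the earlier one.

## II. Preliminaries

We take the alphabet to be $\mathbb Z_q$, the integers modulo $q$, for any integer $q\ge2$.

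**Definition 2.1.** For a string $x$, let $D_s(x)$ be the set of strings that result from deleting $s$ of its symbols. A set $C\subseteq\mathbb Z_q^n$ is an *$s$-deletion correcting code* if no string lies in $D_s(x)$ for two different $x\in C$. For $s=1$ we speak of a *single-deletion correcting code*.

**Definition 2.2.** A *jump* of a string $x$ is an index $i$ with $x_{i+1}\ne x_i$. The jumps cut a nonempty string $x$ into constant blocks called *runs*. We write $r(x)$ for the number of runs, so $x$ has $r(x)-1$ jumps.

**Lemma 2.1.** *Let $x$ have length at least $2$. Then $D_1(x)$ has exactly $r(x)$ elements, and each has at most $r(x)$ runs.*

*Proof.* For $j<k$, deleting $x_j$ and deleting $x_k$ give the same string if and only if $x_{j+1}\dots x_k=x_j\dots x_{k-1}$, that is, if and only if positions $j$ and $k$ lie in the same run. Hence $|D_1(x)|=r(x)$. After a deletion, what remains of the runs of $x$ cuts the new string into at most $r(x)$ constant blocks. ∎

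## III. The non-asymptotic upper bound for single-deletion correcting codes

**Theorem 3.1.** *Let $q\ge2$ and $n\ge2$. Every single-deletion correcting code $C\subseteq\mathbb Z_q^n$ satisfies*

$$|C|\le\frac{q^n-q}{(q-1)(n-1)}.$$

*Proof.* For $y\in\mathbb Z_q^{n-1}$, an index $1\le i\le n-1$ and a symbol $a\ne0$, put

$$y^{i,a}=(y_1,\dots,y_i,\ y_i+a,\dots,y_{n-1}+a)\in\mathbb Z_q^n.$$

The consecutive differences of $y^{i,a}$ are those of $y$ with $a$ inserted in place $i$. Thus $y^{i,a}$ has exactly $r(y)$ jumps, and $i$ is one of them.

Give each of the $q^n-q$ non-constant strings of length $n$ one unit of mass, shared equally among its jumps. Let each triple $(x,i,a)$ with $x\in C$ collect, for every $y\in D_1(x)$, the share on jump $i$ of $y^{i,a}$.

*No share is collected twice.* The string $z=y^{i,a}$ and the jump $i$ determine $a=z_{i+1}-z_i$, hence $y$, and hence $x$, because $C$ is a code.

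*Every triple collects at least one unit.* By Lemma 2.1 it collects $r(x)$ shares, each of size $1/r(y)\ge1/r(x)$.

So the number of triples, $|C|(n-1)(q-1)$, is at most the total mass $q^n-q$. ∎

For example, let $q=2$, $n=3$ and $C=\{000,101\}$, so that $a=1$. The four triples divide the six units as follows.

| $x$ | $i$ | $y\in D_1(x)$ | $y^{i,1}$ | shares collected |
|---|---|---|---|---|
| 000 | 1 | 00 | 011 | 1 |
| 000 | 2 | 00 | 001 | 1 |
| 101 | 1 | 01, 11, 10 | 010, 100, 101 | 1/2, 1, 1/2 |
| 101 | 2 | 01, 11, 10 | 010, 110, 101 | 1/2, 1, 1/2 |

## IV. Multiple deletions and constrained sources

For $s$ deletions, and for codes confined to a set $S$ of strings, the upper bounds of [1, Theorems 4.1 and 5.1] are left as sums. There is thus no evaluation to remove, and we claim no new method for them. We include a direct proof for completeness. It rests on a lemma of Hirschberg and Regnier [12], which we also prove.

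**Lemma 4.1.** *If $y$ is a subsequence of $x$, then $|D_s(y)|\le|D_s(x)|$.*

*Proof.* It suffices to treat $y=uv$ and $x=u\sigma v$, where $\sigma$ is one symbol. Write each $w\in D_s(y)$ as $w'w''$, where $w'$ is the longest prefix of $w$ that is a subsequence of $u$. Then $w''$ is a subsequence of $v$, so $w'\sigma w''\in D_s(x)$. We show that the map $w\mapsto w'\sigma w''$ is injective.

Suppose $w'\sigma w''=t'\sigma t''$ for distinct $w,t\in D_s(y)$. Then $w'$ and $t'$ differ in length; say $w'$ is shorter. So $t'=w'\sigma p$ and $w''=p\sigma t''$ for some string $p$, possibly empty. Let $c$ be the first symbol of $p\sigma$. Then $w'c$ is a prefix of $w$ and a subsequence of $t'$, hence of $u$. This contradicts the choice of $w'$. ∎

**Theorem 4.1.** *Let $n\ge2s$, let $S\subseteq\mathbb Z_q^n$, and put $D_s(S)=\bigcup_{x\in S}D_s(x)$. Every $s$-deletion correcting code $C\subseteq S$ satisfies*

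$$|C|\le\sum_{y\in D_s(S)}\frac1{|D_s(y)|}.$$

*Proof.* By Lemma 4.1 and the disjointness of the sets $D_s(x)$ for $x\in C$,

$$|C|=\sum_{x\in C}\ \sum_{y\in D_s(x)}\frac1{|D_s(x)|}\le\sum_{y\in D_s(S)}\frac1{|D_s(y)|}.\qquad ∎$$

The unconstrained bound is the case $S=\mathbb Z_q^n$. Nothing is lost by assuming $n\ge2s$: for $s<n<2s$ the sets $D_s(y)$ are empty and the bound is vacuous.

## V. Discussion

The simplest earlier route to Theorem 3.1 that we know of is the proof in [1] with its hypergraph and linear programming language removed. That route uses Lemma 2.1 to obtain the first inequality below, and then calculates:

$$
\begin{aligned}
|C|\le\sum_{y\in\mathbb Z_q^{n-1}}\frac1{r(y)}
&=\sum_{r=1}^{n-1}\frac{q(q-1)^{r-1}}{r}\binom{n-2}{r-1}\\
&=\frac{q}{(q-1)(n-1)}\sum_{r=1}^{n-1}\binom{n-1}{r}(q-1)^r\\
&=\frac{q^n-q}{(q-1)(n-1)}.
\end{aligned}
$$

The three equalities require, in turn, the number of strings with $r$ runs (found by counting integer compositions), a binomial absorption identity, and the binomial theorem.

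Our proof keeps Lemma 2.1 and the ratio $1/r(y)$. It replaces all three equalities by the single observation that $y^{i,a}$ has $r(y)$ jumps. This is possible because the mass starts out uniform on the non-constant strings of length $n$, so its total is known in advance and the distribution of the number of runs is never needed.

The proof also accounts for each part of the formula. There are $n-1$ places for a new jump and $q-1$ values for its height. The result is one of the $q^n$ strings of length $n$, and it is never one of the $q$ constant strings.
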